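\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[textheight=9in,textwidth=6.5in,letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\zb}{\bar z}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\textsc{Celestial Amplitudes of Any Helicity\\[2mm] as AdS-Witten Trees}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Casali, Melton and Strominger found that MHV celestial gluon amplitudes, at first order in a Lorentz-invariant scalar background, are AdS$_3$ contact Witten diagrams. We extend this to all tree amplitudes at that order, with any number of gluons and any helicities. The Mellin transform of a massless scalar Feynman tree with one background insertion is a single Witten diagram with the same graph. The exchanged dimensions are fixed by the external weights, no spectral integral remains, and the Mack amplitude is a product of simple poles, one for each propagator. Every gluon amplitude is therefore a finite sum of tree Witten diagrams. We give the four-point NMHV amplitude in terms of $D$-functions, and show that the negative helicity soft theorem and singular OPEs are undeformed. The same formula gives the celestial amplitudes for the decay of a massive scalar into $n$ gluons.
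\end{abstract}

\tableofcontents

\section{Introduction}

Celestial amplitudes describe the scattering of boost eigenstates and transform as correlators of a two-dimensional CFT \cite{PSS}. The hyperbolic slices of flat space are copies of AdS$_3$, so one expects that these correlators can be assembled from Witten diagrams \cite{dBS,CFS}. An explicit formula of this kind lets the methods of AdS/CFT be used for flat space scattering.

Casali, Melton and Strominger \cite{CMS}, building on \cite{CP,FFSTZ}, obtained such a formula for Yang-Mills theory chirally coupled to a Lorentz-invariant scalar background. At first order in the background, each tree-level MHV amplitude is a contact diagram. Their derivation relies on the Parke-Taylor amplitude being a monomial in the energies, which fails once there are multiparticle poles. They anticipated exchange and loop diagrams beyond MHV and asked for a general construction. They also left open whether the negative helicity soft theorem is deformed, since MHV amplitudes cannot decide this.

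In this paper we give the construction for all helicities. At tree level and first order in the background, the celestial amplitude of $n\geq3$ gluons is
\begin{equation}\label{main}
\A=f(\beta)\sum_{T,k}4^{|T|}\,c_{T,k}(z,\zb)\prod_{i=1}^n\Gamma(\Delta_i+k_i)\;W_T(\Delta+k),\qquad \beta=\sum_{i=1}^n(\Delta_i-1).
\end{equation}
The sum is finite. Here $T$ is a flat space Feynman tree with $|T|$ propagators, and $c_{T,k}$ is the coefficient of the energy monomial $\prod_i\omega_i^{k_i}$ in its numerator. The function $W_T$ is the scalar AdS$_3$ Witten diagram with the same graph, and the background enters only through $f$. No AdS loops occur. We also evaluate every $W_T$ as a Mack integral with a rational Mack amplitude.

Work following \cite{CMS} has developed the MHV sector in detail, including subleading OPEs \cite{BMMP}, leaf amplitudes \cite{MSS} and a two-dimensional dual \cite{MSSW}. Leaf amplitudes of super Yang-Mills theory have a minitwistor description \cite{Mol}, and graviton correlators with a massive scalar are known through four points \cite{Ball}. Without a background, NMHV amplitudes were written as hypergeometric integrals in \cite{SVZ}. The closest general result is that of Iacobacci, Sleight and Taronna \cite{IST,ST}. They rewrite celestial correlators as Witten diagrams at any order in perturbation theory, with each exchange becoming an integral over a continuum of AdS fields. For the related correlators defined from off-shell Green functions, Mack amplitudes of contact diagrams, four-point exchanges and some loops were computed in \cite{PPS}. There a massless exchange involves a shadow pair of dimensions fixed by the external ones. What is new in \eqref{main}, to our knowledge, is that each scalar tree gives one Witten diagram at every multiplicity, so that complete gluon amplitudes are finite sums.

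The method is to Mellin transform the Berends-Giele currents \cite{BG} of the tree. A current made of boost eigenstates is a homogeneous function on spacetime, and on such functions the flat wave operator is an AdS$_3$ wave operator of definite mass \cite{dBS}. Positive frequency selects one of the two boundary conditions for that mass. The resulting identity is a many-leg version of the truncation of exchange diagrams found by D'Hoker, Freedman and Rastelli \cite{DFR}.

We do not treat flat space loops, and we go beyond first order in the background only for MHV amplitudes. For outgoing gluons in Minkowski space, $W_T$ is a convergent integral over Euclidean AdS$_3$ when the weights are large. In other kinematics, including Klein space, it is defined by analytic continuation, as the $D$-function is in \cite{CMS}.

Section 2 fixes notation and section 3 reduces the gluon amplitudes to scalar integrals. Section 4 derives \eqref{main} and gives examples and extensions. Section 5 treats the soft and collinear limits.

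\section{Preliminaries}

We collect here our conventions for momenta and Witten diagrams, and the factorization formulas used in section 5.

\subsection{Kinematics in Minkowski and Klein Space}

With a mostly plus metric, write $p_i=\epsilon_i\omega_iq(z_i,\zb_i)$, where $\omega_i>0$, $\epsilon_i=\pm1$ and
\begin{equation}
q(z,\zb)=\tfrac12\big(1+z\zb,\;z+\zb,\;-i(z-\zb),\;1-z\zb\big).
\end{equation}
In Minkowski space $\zb=z^*$. In Klein space $z$ and $\zb$ are real and independent, and the factor $-i$ is traded for a sign in the metric. We take $\ab{ij}=\epsilon_i\epsilon_j\sqrt{\omega_i\omega_j}\,z_{ij}$ and $[ij]=\sqrt{\omega_i\omega_j}\,\zb_{ij}$. For a set $I$ of gluons,
\begin{equation}
P_I=\sum_{i\in I}p_i,\qquad s_I=-P_I^2=\sum_{i<j\in I}\omega_i\omega_jr_{ij},\qquad r_{ij}=\epsilon_i\epsilon_jz_{ij}\zb_{ij}.
\end{equation}
We omit the subscript when $I$ contains all $n$ gluons, and assume $n\geq3$ and $r_{ij}\neq0$.

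By \emph{Euclidean kinematics} we mean Minkowski space with all $\epsilon_i=1$. Then every $r_{ij}$ is positive and no gluon propagator is singular. In all other cases we implement the Feynman prescription $s_I\to s_I+i0$ by the shift
\begin{equation}\label{eta}
r_{ij}\to r_{ij}+i\eta,\qquad \eta>0,
\end{equation}
in the propagators and the background. The regulator $\eta$ is held fixed during the Mellin transform. Formulas for specific helicities are displayed for $\epsilon_i=1$.

\subsection{Trees and Their Witten Diagrams}

Consider a tree with $n$ labeled legs and a distinguished vertex, the root. The root has valence at least two and the other vertices have valence at least three. Cutting an internal edge separates a set $I$ of legs from the root, with $2\leq|I|\leq n-1$. We identify the tree with the collection $T$ of these sets, any two of which are nested or disjoint. Let
\begin{equation}
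b_I=\#\{J\in T:J\subseteq I\}.
\end{equation}
Then $b_I\leq|I|-1$ and $|T|\leq n-2$. The \emph{children} of $I$ are the maximal members of $T$ properly contained in $I$, together with the single legs of $I$ lying in none of them. The children of the root are defined in the same way from the set of all legs.

On the hyperboloid $H_3=\{x^2=-1,\ x^0>0\}$ the propagators are
\begin{equation}
K_a(x;q)=(-2q\cdot x)^{-a},\qquad G_\nu(x,y)=\frac{e^{-(\nu-1)\rho}}{4\pi\sinh\rho},\qquad\cosh\rho=-x\cdot y,
\end{equation}
with $(-\nabla^2+\nu(\nu-2))G_\nu=\delta^3(x,y)$. Given weights $a=(a_1,\dots,a_n)$, set
\begin{equation}\label{dims}
\nu_I=\sum_{i\in I}a_i-2b_I,\qquad \Sigma=\sum_{i=1}^na_i-2|T|.
\end{equation}
The Witten diagram of $T$ is
\begin{equation}\label{W}
W_T(a)=\int\prod_vd^3x_v\,\prod_{i=1}^nK_{a_i}(x_{v(i)};q_i)\prod_{I\in T}G_{\nu_I}(x_I,x_I').
\end{equation}
Here $v$ runs over all vertices, leg $i$ ends at $v(i)$, and $x_I,x_I'$ are the ends of edge $I$. The empty tree gives the contact diagram, $W_\emptyset(a)=D_{a_1\cdots a_n}$.

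\subsection{Soft and Collinear Factorization}

Let $\F$ be a color-ordered tree amplitude of gluons and one neutral scalar, with the delta function removed and the scalar momentum eliminated. It has the usual soft and collinear limits \cite{MP,KDR,DGK}. We normalize the polarizations so that
\begin{equation}\label{softp}
\lim_{\omega_1\to0}\omega_1\F(1^-2\cdots n)=\frac{\zb_{n2}}{\zb_{n1}\zb_{12}}\F(2\cdots n).
\end{equation}
For $z_1\to z_2$, put $\omega_1=t\omega$, $\omega_2=(1-t)\omega$ and $p=\omega q_2$. Then
\begin{equation}\label{collp}
\begin{split}
\F(1^-2^-\cdots)&=\frac{1}{\zb_{12}}\frac{1}{t(1-t)\omega}\F(p^-\cdots)+O(1),\\
\F(1^-2^+\cdots)&=\frac{1}{z_{12}}\frac{t}{(1-t)\omega}\F(p^-\cdots)+\frac{1}{\zb_{12}}\frac{1-t}{t\omega}\F(p^+\cdots)+O(1).
\end{split}
\end{equation}
Reversing the displayed helicities exchanges $z$ and $\zb$ in the prefactors.

\section{Yang-Mills Theory in a Scalar Background}

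The part of the Lagrangian of \cite{CMS} that we need is
\begin{equation}\label{L}
\mathcal L=-\tfrac14\tr F^2-\tfrac14\phi\tr(F^-)^2,
\end{equation}
where $F^-$ is the anti-self-dual field strength. The coupling of $\phi^*$ to $\tr(F^+)^2$ gives the parity conjugates of our results. To first order in a Lorentz-invariant background $\phi_B$, the gluon amplitude is $g(s)\F$, where $g$ is the Fourier transform of $\phi_B$ at the total gluon momentum. The celestial amplitude is
\begin{equation}\label{Adef}
\A=\int_0^\infty\prod_{i=1}^nd\omega_i\,\omega_i^{\Delta_i-1}\,g(s)\,\F .
\end{equation}

Compute $\F$ in Feynman gauge, taking $q_{i+1}$ as the reference vector of gluon $i$. The polarization vectors are then independent of the energies. Each graph is a tree rooted at the $\phi$ vertex, and its numerator is a polynomial in the $\omega_i$. A vertex of valence $v$, including the root, carries $4-v$ powers of momentum. There are $|T|+1$ vertices, whose valences add up to $n+2|T|$. For any helicities we therefore have a finite sum
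\begin{equation}\label{decomp}
\F=\sum_{T,k}c_{T,k}(z,\zb)\,\frac{\prod_i\omega_i^{k_i}}{\prod_{I\in T}s_I},\qquad\sum_ik_i=4-n+2|T| .
\end{equation}
The coefficients are rational, with poles only where some $z_{ij}$ or $\zb_{ij}$ vanishes. Each is conformally covariant, because a Lorentz transformation rescales each $\omega_i$ separately. The Feynman rules give $k_i\geq0$, but section 4 applies to any expression of the form \eqref{decomp} with integer $k_i$.

We will often separate an overall scale by writing $\omega_i=\lambda u_i$ with $\sum_iu_i=1$:
\begin{equation}\label{scale}
\prod_id\omega_i\,\omega_i^{a_i-1}=d\lambda\,\lambda^{\sum_ia_i-1}\,d\mu_a,\qquad d\mu_a=\delta\Big(1-\sum_iu_i\Big)\prod_idu_i\,u_i^{a_i-1}.
\end{equation}
Under $\int d\mu_a$, all momenta are evaluated at $\omega=u$. Since $\F$ has degree $4-n$, the $\lambda$ integral in \eqref{Adef} gives
\begin{equation}\label{fact}
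\A=\frac12\,\hat g(\beta)\int d\mu_\Delta\,s^{-2-\beta/2}\,\F,\qquad\hat g(\beta)=\int_0^\infty dt\,t^{1+\beta/2}g(t).
\end{equation}

The profile of \cite{CMS} is proportional to $K_1(-im\tau)/\tau$, with $K_1$ the Bessel function and $\tau^2=-X^2$. This is a Green function of the massive wave equation. Up to normalization and the overall sign convention for $i0$, it has
\begin{equation}\label{green}
g(s)=\frac1{m^2-s-i0},\qquad\hat g(\beta)=\frac{\pi e^{i\pi\beta/2}}{\sin(\pi\beta/2)}\,m^{\beta+2}.
\end{equation}
This $g$ is holomorphic for $\Im s>0$, so \eqref{fact} also holds with the shift \eqref{eta}, by rotating the $t$ contour. The $t$ integral converges for $-4<\Re\beta<-2$. As with the radial integral and $D$-function of \cite{CMS}, the two factors in \eqref{fact} are continued in the weights separately.

In Euclidean kinematics any profile for which $\hat g$ exists is allowed. An example is the on-shell background $g=\delta(s-m^2)$, with $\hat g=m^{\beta+2}$. We will see that \eqref{Adef} then converges as it stands for an open set of weights.

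\section{Celestial Amplitudes of Arbitrary Helicity}

In this section we derive \eqref{main}. Substituting \eqref{decomp} into \eqref{fact} gives
\begin{equation}\label{AI}
\A=\frac{\hat g(\beta)}{\Gamma(2+\beta/2)}\sum_{T,k}c_{T,k}\,\I_T(\Delta+k),
\end{equation}
where $\Sigma=\beta+4$ in every term and
\begin{equation}\label{IT}
\I_T(a)=\frac12\Gamma\Big(\frac\Sigma2\Big)\int d\mu_a\frac{s^{-\Sigma/2}}{\prod_{I\in T}s_I}=\int_0^\infty\prod_id\omega_i\,\omega_i^{a_i-1}\frac{e^{-s}}{\prod_{I\in T}s_I}.
\end{equation}
The second form holds in Euclidean kinematics, which we assume until section 4.3.

We begin with weights of the form
\begin{equation}\label{domain}
\Re a_i=\sum_{j\neq i}\kappa_{ij}\qquad\text{for some}\quad\kappa_{ij}=\kappa_{ji}>1.
\end{equation}
For $n\geq3$ the linear map $\kappa\mapsto\Re a$ is onto. Hence \eqref{domain} is an open set, and it contains all of the finitely many $\Delta+k$ when the $\Re\Delta_i$ are near a common large value. Writing $\kappa_I=\sum_{i<j\in I}\kappa_{ij}$, we have
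\begin{equation}\label{ineq}
\kappa_I>\binom{|I|}{2}\geq b_I,\qquad\Re\nu_I=2(\kappa_I-b_I)+\sum_{i\in I,\,j\notin I}\kappa_{ij}>2,\qquad\Re\Sigma>4.
\end{equation}

\subsection{The Mack Amplitude of a Feynman Tree}

Following Symanzik's treatment of contact integrals \cite{Sym}, regard the two-particle invariants as independent variables $y_{ij}>0$. Let $y_I=\sum_{i<j\in I}y_{ij}$ and
\begin{equation}
\Psi(y)=\exp\Big(-\sum_{i<j}y_{ij}\Big)\prod_{I\in T}\frac1{y_I}.
\end{equation}
We compute the Mellin transform of $\Psi$ at exponents $\gamma_{ij}$ with $\Re\gamma_{ij}=\kappa_{ij}$, and write $\gamma_I=\sum_{i<j\in I}\gamma_{ij}$. The tool is Dirichlet's formula
\begin{equation}\label{dir}
\int_0^\infty\prod_\alpha dy_\alpha\,y_\alpha^{e_\alpha-1}\,h\Big(\sum_\alpha y_\alpha\Big)=\frac{\prod_\alpha\Gamma(e_\alpha)}{\Gamma(\sum_\alpha e_\alpha)}\int_0^\infty dy\,y^{\sum_\alpha e_\alpha-1}h(y).
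\end{equation}

Apply it to the sets $I\in T$, children before parents. Inductively, each child $C\in T$ of $I$ has been reduced to a single variable $y_C$ with exponent $\gamma_C-b_C$. These variables and the remaining $y_{ij}$ with $i,j\in I$ enter the rest of the integrand only through their sum $y_I$. Their exponents add up to $\gamma_I-b_I+1$, so \eqref{dir} produces a denominator $\Gamma(\gamma_I-b_I+1)$. The factor $1/y_I$ then lowers the exponent to $\gamma_I-b_I$, which continues the induction.

The step at the parent of $I$, or the final integral against the exponential, supplies a numerator $\Gamma(\gamma_I-b_I)$. Each $y_{ij}$ likewise supplies $\Gamma(\gamma_{ij})$ once. All the integrals converge absolutely by \eqref{ineq}, and
\begin{equation}\label{mel}
\int_0^\infty\prod_{i<j}dy_{ij}\,y_{ij}^{\gamma_{ij}-1}\,\Psi(y)=\prod_{i<j}\Gamma(\gamma_{ij})\prod_{I\in T}\frac1{\gamma_I-b_I}.
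\end{equation}

The right side is a Schwartz function of the $\Im\gamma_{ij}$. Therefore $\Psi\prod y_{ij}^{\kappa_{ij}}$ is a Schwartz function of the $\log y_{ij}$. Setting $y_{ij}=r_{ij}\omega_i\omega_j$ restricts it to an affine $n$-plane with coordinates $\log\omega_i$, so \eqref{IT} converges absolutely. Inverting \eqref{mel} and integrating over this plane gives
\begin{equation}\label{mack}
\I_T(a)=\int[d\gamma]\;\prod_{I\in T}\frac1{\gamma_I-b_I}\;\prod_{i<j}\Gamma(\gamma_{ij})\,r_{ij}^{-\gamma_{ij}},
\end{equation}
where
\begin{equation}
[d\gamma]=\prod_{i<j}\frac{d\Im\gamma_{ij}}{2\pi}\prod_i2\pi\,\delta\Big(\Im a_i-\sum_{j\neq i}\Im\gamma_{ij}\Big).
\end{equation}
This is Mack's representation of a conformal correlator \cite{Mack,Pen}, with the constraints $\sum_{j\neq i}\gamma_{ij}=a_i$. The Mack amplitude is obtained from the Feynman tree by the replacement $s_I\to\gamma_I-b_I$.\footnote{Products of simple poles also occur for position space conformal tree integrals \cite{PSV}. For general dimensions, a tree Witten diagram has an infinite series of poles on each edge \cite{rules}.}

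\subsection{From Feynman Trees to Witten Trees}

We need two integrals over $H_3$. Let $P$ be future-directed and timelike, with $s=-P^2$. Then $-2P\cdot x=2\sqrt s\cosh\rho$, where $\rho$ is the distance from $x$ to $P/\sqrt s$. On functions of $\rho$ the Laplacian is $\partial_\rho^2+2\coth\rho\,\partial_\rho$, so
\begin{equation}
\big(-\nabla^2+\nu(\nu-2)\big)\cosh^{-\nu}\!\rho=\nu(\nu+1)\cosh^{-\nu-2}\!\rho .
\end{equation}
Integrate this against $G_\nu$ over a ball of radius $R$. The boundary term in Green's identity is $O(e^{(2-2\Re\nu)R})$. Thus for $\Re\nu>1$,
\begin{equation}\label{edge}
4\int d^3y\,G_\nu(x,y)\frac{\Gamma(\nu+2)}{(-2P\cdot y)^{\nu+2}}=\frac1s\,\frac{\Gamma(\nu)}{(-2P\cdot x)^\nu}.
\end{equation}
The AdS propagator on the left produces the flat propagator on the right.

The second integral includes an extra leg of weight $\Delta_0=1+\xi$, for later use. Since $K_{\Delta_0}$ is an eigenfunction of $\nabla^2$, its average over a sphere of radius $\rho$ is its value at the center times $\sinh(\xi\rho)/(\xi\sinh\rho)$. For $\Re\Sigma>1+|\Re\xi|$, integration by parts reduces the radial integral to a beta integral:
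\begin{equation}
\int_0^\infty\!d\rho\,\frac{\sinh\rho\,\sinh\xi\rho}{\xi\cosh^\Sigma\!\rho}=\frac1{\Sigma-1}\int_0^\infty\!d\rho\,\frac{\cosh\xi\rho}{\cosh^{\Sigma-1}\!\rho}=\frac{2^{\Sigma-3}}{\Gamma(\Sigma)}\,\Gamma\big(\tfrac{\Sigma-1+\xi}2\big)\Gamma\big(\tfrac{\Sigma-1-\xi}2\big).
\end{equation}
It follows that
\begin{equation}\label{root}
\int d^3x\,K_{\Delta_0}(x;q_0)\frac{\Gamma(\Sigma)}{(-2P\cdot x)^\Sigma}=\frac\pi2\,\Gamma\big(\tfrac{\Sigma-\Delta_0}2\big)\Gamma\big(\tfrac{\Sigma+\Delta_0}2-1\big)\,s^{-\Sigma/2}K_{\Delta_0}\big(P/\sqrt s;q_0\big).
\end{equation}

For $I\in T$ or $I=\{i\}$, define the current
\begin{equation}
\Phi_I(x)=\int_0^\infty\prod_{i\in I}d\omega_i\,\omega_i^{a_i-1}\,e^{2P_I\cdot x}\prod_{J\in T,\;J\subseteq I}\frac1{s_J}.
\end{equation}
A single leg gives $\Phi_{\{i\}}=\Gamma(a_i)K_{a_i}(x;q_i)$. For $I\in T$ with children $C$, apply \eqref{scale} to the energies in $I$ and integrate over $\lambda$. With $\nu_I$ as in \eqref{dims},
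\begin{equation}
\begin{split}
\prod_C\Phi_C(y)&=\int d\mu_a\,\frac{\Gamma(\nu_I+2)}{(-2P_I\cdot y)^{\nu_I+2}}\prod_{J\in T,\;J\subsetneq I}\frac1{s_J},\\
\Phi_I(x)&=\int d\mu_a\,\frac1{s_I}\frac{\Gamma(\nu_I)}{(-2P_I\cdot x)^{\nu_I}}\prod_{J\in T,\;J\subsetneq I}\frac1{s_J}.
\end{split}
\end{equation}
The vector $P_I$ is timelike throughout the interior of the simplex, and $\nu_I$ does not depend on $u$. Hence \eqref{edge} gives
\begin{equation}\label{rec}
\Phi_I(x)=4\int d^3y\,G_{\nu_I}(x,y)\prod_C\Phi_C(y).
\end{equation}

Now integrate the product of the currents of the root's children over $H_3$. Iterating \eqref{rec} shows that the result is $4^{|T|}\prod_i\Gamma(a_i)\,W_T(a)$. Alternatively, apply \eqref{scale} to all $n$ energies and use \eqref{root} with $\Delta_0=0$. This gives $\pi\Gamma(\Sigma/2-1)\,\I_T(a)$.

The hypotheses of \eqref{edge} and \eqref{root} hold by \eqref{ineq}. For real $a$ every integrand is positive, so the order of integration is immaterial, and the common value is finite by section 4.1. For complex $a$ the integrands are bounded by constant multiples of those at $\Re a$. We conclude that
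\begin{equation}\label{key}
\boxed{\;\I_T(a)=\frac{4^{|T|}\prod_i\Gamma(a_i)}{\pi\,\Gamma(\Sigma/2-1)}\,W_T(a).\;}
\end{equation}
Inserting this in \eqref{AI} proves \eqref{main}, with
\begin{equation}\label{f}
f(\beta)=\frac{\hat g(\beta)}{\pi\,\Gamma(1+\beta/2)\,\Gamma(2+\beta/2)}.
\end{equation}

As a check, take $T=\{\{1,2\}\}$. Since $s_{12}=\omega_1\omega_2r_{12}$, equation \eqref{key} says that the exchange of dimension $a_1+a_2-2$ equals
\begin{equation}
\frac{D_{a_1-1,\,a_2-1,\,a_3\cdots a_n}}{4(a_1-1)(a_2-1)\,r_{12}}.
\end{equation}
This is the one-term case of the truncation formula of \cite{DFR}.

\subsection{General Weights and Klein Space}

We now remove the restrictions on the weights and kinematics. Let the $r_{ij}$ be independent complex variables lying in a common half plane,
\begin{equation}\label{half}
|\arg r_{ij}-\theta|<\pi/2\qquad\text{for some }\theta\in[0,\pi/2].
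\end{equation}
This region is connected. It contains Euclidean kinematics at $\theta=0$, and every configuration regulated by \eqref{eta} at $\theta=\pi/2$.

The first integral in \eqref{IT} is projective, and we divide it into sectors according to the ordering of the energies \cite{Hepp}. In the sector $\omega_1\geq\dots\geq\omega_n$, put $\omega_1=1$ and $\omega_j=t_2\cdots t_j$ with $0\leq t_j\leq1$. If $i,j$ are the two smallest labels in $I$, then $s_I=\omega_i\omega_j\sigma_I(t)$, where $\sigma_I$ is a polynomial obeying
\begin{equation}
\Re(e^{-i\theta}\sigma_I)\geq\Re(e^{-i\theta}r_{ij})>0
\end{equation}
on the closed cube. The same holds for $s$. The sector therefore contributes $\int\prod_jdt_j\,t_j^{\ell_j-1}h(t)$, where $h$ is smooth on the cube, entire in $a$ and holomorphic in $r$. Up to integers, the exponents are $\ell_2=\Sigma/2-a_1$ and $\ell_j=\sum_{i\geq j}a_i$ for $j\geq3$.

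Integration by parts in each $t_j$ continues this integral to all $a$, with poles only where some $\ell_j$ is a nonpositive integer. Thus $\A/\hat g(\beta)$ is meromorphic in the weights, and its poles lie among the hyperplanes
\begin{equation}
\sum_{i\in S}\Delta_i\in\mathbb Z\quad(1\leq|S|\leq n-2),\qquad\Delta_j-\frac\beta2\in\mathbb Z.
\end{equation}
For other weights it is a real analytic function of distinct points in Euclidean kinematics, whatever the helicities.

The Mack integral \eqref{mack} also converges throughout \eqref{half}. The constraints fix $\sum_{i<j}\gamma_{ij}$, so the common phase $e^{i\theta}$ factors out. The decay $e^{-\pi|\Im\gamma_{ij}|/2}$ of the gamma functions then dominates the remaining phases. Both sides of \eqref{mack} are holomorphic in $r$, and section 4.1 showed that they agree for all positive $r_{ij}$. They therefore agree on all of \eqref{half}.

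Consequently \eqref{main} holds in both signatures and for all $\epsilon_i$, with $W_T$ continued from Euclidean AdS$_3$ by its Mack integral. It holds at each $\eta>0$, and so is inherited by the boundary values as $\eta\to0$ wherever these exist. We do not classify the Lorentzian singularities of that limit.

\subsection{Examples}

For MHV amplitudes $\F=\ab{12}^3/(\ab{23}\cdots\ab{n1})$ \cite{DGK}. This is a single term of \eqref{decomp}, with $T=\emptyset$ and $k=(1,1,-1,\dots,-1)$, so \eqref{main} is one contact diagram. For the profile \eqref{green}, the reflection formula gives
\begin{equation}
f(\beta)=-\frac{m^{\beta+2}}{\pi^2}\,e^{i\pi\beta/2}\sin\frac{\pi\beta}2\;\Gamma\Big(-\frac\beta2\Big)\Gamma\Big(-1-\frac\beta2\Big).
\end{equation}
We recover the $D$-function and the gamma functions of \cite{CMS}. The remaining elementary factors depend on conventions for the momenta and the Lorentzian $D$-function, which we have not matched.

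Two kinds of edge can always be removed. If $|I|=2$, then $s_I$ is a monomial and can be absorbed into $c_{T,k}$ and $k$. If $I$ contains every leg but $j$, then $b_I=|T|$ and the constraints fix $\gamma_I=\frac12\sum_ia_i-a_j$. In that case \eqref{mack} gives
\begin{equation}\label{remove}
\I_T(a)=\frac{\I_{T\setminus\{I\}}(a)}{\Sigma/2-a_j},
\end{equation}
where $\Sigma$ is that of $T$. For $n\leq4$ there are no other edges. Every three- and four-gluon amplitude is thus a finite sum of the contact terms
\begin{equation}\label{contact}
\I_\emptyset(a)=\frac{\prod_i\Gamma(a_i)}{\pi\,\Gamma(\frac12\sum_ia_i-1)}\,D_{a_1\cdots a_n}.
\end{equation}

The first amplitude with multiparticle poles is four-point NMHV. Up to an overall sign, it is the parity conjugate of the Higgs amplitude in eq.~(22) of \cite{KDR}, because $\phi^*$ does not contribute to this helicity configuration \cite{DGK}. With $\langle l|P|1]=\sum_j\ab{lj}[1j]$,
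\begin{equation}
\begin{split}
\F(1^+2^-3^-4^-)={}&\frac{\langle3|P|1]^2\ab{24}^2}{s_{124}s_{12}s_{14}}+\frac{\langle4|P|1]^2\ab{23}^2}{s_{123}s_{12}s_{23}}+\frac{\langle2|P|1]^2\ab{34}^2}{s_{134}s_{14}s_{34}}\\
&+\frac{\ab{24}}{\ab{12}[23][34]\ab{41}}\left(\ab{24}s_{234}-s_{23}\frac{\langle2|P|1]}{[41]}-s_{34}\frac{\langle4|P|1]}{[12]}\right).
\end{split}
\end{equation}
Let $E_i$ be the operator that raises $a_i$ by one, and define
\begin{equation}
L_l=\sum_jz_{lj}\zb_{1j}E_j,\qquad S=\sum_{2\leq i<j\leq4}r_{ij}E_iE_j,\qquad d_j=1+\frac\beta2-\Delta_j.
\end{equation}
In each term with a three-particle pole, the leg $j$ outside the pole has $k_j=1$, so the denominator in \eqref{remove} is $d_j$. We obtain
\begin{equation}\label{nmhv}
\begin{split}
\A(1^+2^-3^-4^-)={}&\frac{\hat g(\beta)}{\Gamma(2+\beta/2)}\bigg[\frac{z_{24}^2\,E_3L_3^2}{d_3r_{12}r_{14}E_1}+\frac{z_{23}^2\,E_4L_4^2}{d_4r_{12}r_{23}E_2}+\frac{z_{34}^2\,E_2L_2^2}{d_2r_{14}r_{34}E_4}\\
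&+\frac{z_{24}}{z_{12}\zb_{23}\zb_{34}z_{41}E_1}\bigg(\frac{z_{24}S}{E_3}-\frac{r_{23}E_2L_2}{\zb_{41}E_4}-\frac{r_{34}E_4L_4}{\zb_{12}E_2}\bigg)\bigg]\I_\emptyset(a)\bigg|_{a=\Delta}.
\end{split}
\end{equation}
The shifts act only on $\I_\emptyset$. Expanding them gives sixteen terms, each a $D$-function.

At five points there are edges to which neither rule applies. For $T=\{\{1,2,3\}\}$ the Mack amplitude is the reciprocal of $\gamma_{45}+\frac12(a_1+a_2+a_3-a_4-a_5)-1$. This describes the exchange of a field of dimension $a_1+a_2+a_3-2$.

\subsection{Extensions}

\paragraph{A massive conformal primary.} Replace the background by an incoming scalar of mass $m$ and weight $\Delta_0$ at a point $z_0\neq z_i$, and take the gluons to be outgoing. This is an ordinary celestial amplitude in empty Minkowski space. Up to normalization, it is \eqref{Adef} with $g$ replaced by $\delta(s-m^2)K_{\Delta_0}(P/m;q_0)$ \cite{PSS}. The simplex integral acquires the factor
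\begin{equation}
K_{\Delta_0}(P/\sqrt s;q_0)=s^{\Delta_0/2}\Big(\sum_iu_i|z_{0i}|^2\Big)^{-\Delta_0},
\end{equation}
which is bounded for $\Re\Delta_0\geq0$. For large gluon weights the argument of section 4.2 applies, now with $\Delta_0$ retained in \eqref{root}. The amplitude is \eqref{main} with an extra leg $K_{\Delta_0}$ attached to the root of each diagram, and with
\begin{equation}
f=\frac{m^{\beta+2}}{\pi\,\Gamma\big(1+\frac{\beta+\Delta_0}2\big)\,\Gamma\big(2+\frac{\beta-\Delta_0}2\big)}.
\end{equation}

\paragraph{Other theories.} Yang-Mills theory entered only through \eqref{decomp}. The tree form factors of any local scalar operator in a theory of massless fields have this form, with half-integer $k_i$ for fermions. After grouping the terms by their degree in the energies, \eqref{main} holds for each group, with $\beta+4$ replaced by the corresponding $\Sigma$.

\paragraph{MHV amplitudes to all orders in the background.} Keep $\phi^*=0$. We use the Chalmers-Siegel action \cite{CS} and the relation between MHV amplitudes and insertions of $\tr B^2$ exploited in \cite{CP}. Up to a total derivative, \eqref{L} is equivalent to
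\begin{equation}
\tr BF^-+\tfrac12\chi\tr B^2,\qquad\chi=(1+\phi/2)^{-1},
\end{equation}
with field equations $F^-=-\chi B$ and $DB=0$. The variation of the on-shell action with respect to $\chi(X)$ is $\frac12\tr B^2(X)$.

With only positive helicity data, $B=0$ and the gauge field is self-dual and independent of $\chi$. At first order in the negative helicity data, $B$ solves $DB=0$ in this field and is again independent of $\chi$. The MHV part of the on-shell action is therefore linear in $\chi$. Since $\chi-1=-\frac12\phi/(1+\phi/2)$, all orders in the background give the same contact diagram. Only $f$ changes, with $g$ now the Fourier transform of $\phi_B/(1+\phi_B/2)$, provided that the corresponding $\hat g$ exists.

\section{Negative Helicity Soft Theorems and OPEs}

We now show that the leading negative helicity soft theorem and the singular OPEs are those of pure Yang-Mills theory \cite{PRS,OPE}. We work in Euclidean kinematics with $n\geq4$, where \eqref{AI} reads
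\begin{equation}\label{gauss}
\A=\frac{\hat g(\beta)}{\Gamma(2+\beta/2)}\int_0^\infty\prod_id\omega_i\,\omega_i^{\Delta_i-1}e^{-s}\F .
\end{equation}
The task is to justify taking the limits \eqref{softp} and \eqref{collp} under the integral.

Let $\mathcal E$ be a set of pairs such that the vectors $\mathbf e_i+\mathbf e_j$, $\{i,j\}\in\mathcal E$, span the space of weights. For any $c>0$, the integral
\begin{equation}\label{bound}
\int_0^\infty\prod_id\omega_i\,\omega_i^{a_i-1}\exp\Big(-c\sum_{\{i,j\}\in\mathcal E}\omega_i\omega_j\Big)
\end{equation}
converges absolutely when $\Re a$ is a strictly positive combination of these vectors. As in section 4.1, its integrand is the restriction of a Schwartz function to a plane.

For the soft limit, take $\Re\Delta_2,\dots,\Re\Delta_n$ near a large number $N$ and define
\begin{equation}
H(\omega_1)=\int_0^\infty\prod_{j\geq2}d\omega_j\,\omega_j^{\Delta_j-1}\,e^{-s}\,\omega_1\F .
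\end{equation}
Use the Feynman graph form of \eqref{decomp}, in which $k_1\geq0$. A tree has at most one two-element set containing leg 1, and the factor $\omega_1$ cancels its pole. Every other $s_I$ is at least $r_{ij}\omega_i\omega_j$ for some $i,j\neq1$. For $0\leq\omega_1\leq1$, the function $e^{-s}\omega_1\F$ and its $\omega_1$ derivative are thus bounded by $e^{-s_{2\cdots n}}$ times a fixed Laurent polynomial in $\omega_2,\dots,\omega_n$. By \eqref{bound}, $H$ is continuously differentiable on $[0,1]$ when $N$ is large.

The integral in \eqref{gauss} is $\int_0^\infty d\omega_1\,\omega_1^{\Delta_1-2}H(\omega_1)$. The part with $\omega_1>1$ converges absolutely at $\Re\Delta_1=N$, and is therefore holomorphic for smaller $\Re\Delta_1$. The part with $\omega_1<1$ has a pole at $\Delta_1=1$ with residue $H(0)$. At this pole $\beta$ equals its value for the other $n-1$ gluons, so \eqref{softp} gives
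\begin{equation}\label{soft}
\lim_{\Delta_1\to1}(\Delta_1-1)\,\A(1^-_{\Delta_1}2\cdots n)=\frac{\zb_{n2}}{\zb_{n1}\zb_{12}}\,\A(2\cdots n).
\end{equation}
This extends to generic $\Delta_2,\dots,\Delta_n$ by meromorphy.

The theorem can be seen directly in \eqref{nmhv}. As $\Delta_3\to1$, the only pole comes from the term $r_{24}E_2E_4$ in $S$, through the factor $\Gamma(\Delta_3-1)$ in \eqref{contact}. Its residue is
\begin{equation}
\frac{\zb_{24}}{\zb_{23}\zb_{34}}\,\frac{\hat g(\beta)}{\Gamma(2+\beta/2)}\,\frac{z_{24}^3}{z_{41}z_{12}}\,\I_\emptyset(\Delta_1-1,\Delta_2+1,\Delta_4+1)=\frac{\zb_{24}}{\zb_{23}\zb_{34}}\,\A(1^+2^-4^-).
\end{equation}

For the OPE, use gauge invariance to move the reference vectors away from $q_1$ and $q_2$. Then $r_{12}\F$ is smooth at $z_1=z_2$. Let $\mathcal E$ consist of all pairs except $\{1,2\}$; the corresponding vectors span for $n\geq4$. Take $\Re\Delta$ near $N\sum_{\mathcal E}(\mathbf e_i+\mathbf e_j)$ with $N$ large.

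Uniformly as $z_1\to z_2$, each $s_I$ with $I\neq\{1,2\}$ is bounded below by a constant times $\omega_i\omega_j$ for some $\{i,j\}\in\mathcal E$. By \eqref{bound}, the derivatives of $r_{12}e^{-s}\F$ through second order in $z_1,\zb_1$ have integrable bounds. We may therefore Taylor expand to first order under the integral, with coefficients given by \eqref{collp}. The $t$ integrals are beta functions, and
\begin{equation}\label{ope}
\begin{split}
\A(1^-_{\Delta_1}2^-_{\Delta_2}\cdots)={}&\frac{B(\Delta_1-1,\Delta_2-1)}{\zb_{12}}\A(2^-_{\Delta_1+\Delta_2-1}\cdots)+O(1),\\
\A(1^-_{\Delta_1}2^+_{\Delta_2}\cdots)={}&\frac{B(\Delta_1+1,\Delta_2-1)}{z_{12}}\A(2^-_{\Delta_1+\Delta_2-1}\cdots)\\
&+\frac{B(\Delta_1-1,\Delta_2+1)}{\zb_{12}}\A(2^+_{\Delta_1+\Delta_2-1}\cdots)+O(1).
\end{split}
\end{equation}
The error estimate holds in the stated open set of weights. The background does not affect the coefficients, because $\beta$ is the same on both sides. The same arguments give \eqref{soft} and \eqref{ope} with the helicities reversed and $z\leftrightarrow\zb$.

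For an MHV amplitude, the right sides of \eqref{soft} and of the first line of \eqref{ope} contain only one negative helicity gluon, and vanish. This accounts for the absence of the corresponding poles in \cite{CMS}. From NMHV on, these poles appear with their usual coefficients.

In summary, at tree level and first order in the background, gluon amplitudes of every helicity are finite sums of tree Witten diagrams, with undeformed leading soft theorems and singular OPEs. A natural next step is to remove the background. Replacing $\delta^4(P)$ by a Lorentz-invariant smearing $g(s)$ brings any massless tree amplitude, including those of gravity, within the scope of \eqref{key}. We have not analyzed the limit in which the smearing is removed. Doing so might extend the residue formula for leaf amplitudes \cite{MSS} to all helicities.

\begin{thebibliography}{99}
\small
\bibitem{PSS} S.~Pasterski, S.-H.~Shao and A.~Strominger, ``Flat space amplitudes and conformal symmetry of the celestial sphere,'' arXiv:1701.00049.
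\bibitem{dBS} J.~de Boer and S.~Solodukhin, ``A holographic reduction of Minkowski space-time,'' hep-th/0303006.
\bibitem{CFS} C.~Cheung, A.~de la Fuente and R.~Sundrum, ``4D scattering amplitudes and asymptotic symmetries from 2D CFT,'' arXiv:1609.00732.
\bibitem{CMS} E.~Casali, W.~Melton and A.~Strominger, ``Celestial amplitudes as AdS-Witten diagrams,'' arXiv:2204.10249.
\bibitem{CP} K.~Costello and N.~Paquette, ``Celestial holography meets twisted holography: 4d amplitudes from chiral correlators,'' arXiv:2201.02595.
\bibitem{FFSTZ} W.~Fan, A.~Fotopoulos, S.~Stieberger, T.~Taylor and B.~Zhu, ``Elements of celestial conformal field theory,'' arXiv:2202.08288.
\bibitem{BMMP} S.~Banerjee, R.~Mandal, A.~Manu and P.~Paul, ``MHV gluon scattering in the massive scalar background and celestial OPE,'' arXiv:2302.10245.
\bibitem{MSS} W.~Melton, A.~Sharma and A.~Strominger, ``Celestial leaf amplitudes,'' arXiv:2312.07820.
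\bibitem{MSSW} W.~Melton, A.~Sharma, A.~Strominger and T.~Wang, ``A celestial dual for MHV amplitudes,'' arXiv:2403.18896.
\bibitem{Mol} I.~Mol, ``A celestial description of planar super-Yang-Mills theory,'' arXiv:2605.25355.
\bibitem{Ball} A.~Ball, S.~De, A.~Yelleshpur Srikant and A.~Volovich, ``Scalar-graviton amplitudes and celestial holography,'' arXiv:2310.00520.
\bibitem{SVZ} A.~Schreiber, A.~Volovich and M.~Zlotnikov, ``Tree-level gluon amplitudes on the celestial sphere,'' arXiv:1711.08435.
\bibitem{IST} L.~Iacobacci, C.~Sleight and M.~Taronna, ``From celestial correlators to AdS, and back,'' arXiv:2208.01629.
\bibitem{ST} C.~Sleight and M.~Taronna, ``Celestial holography revisited,'' arXiv:2301.01810; see also part II, arXiv:2401.16591.
\bibitem{PPS} F.~Pacifico, P.~Pergola and C.~Sleight, ``Celestial Mellin amplitudes,'' arXiv:2412.11992; see also part II, arXiv:2511.09501.
\bibitem{BG} F.~Berends and W.~Giele, ``Recursive calculations for processes with $n$ gluons,'' Nucl.\ Phys.\ B306 (1988) 759.
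\bibitem{DFR} E.~D'Hoker, D.~Freedman and L.~Rastelli, ``AdS/CFT 4-point functions: How to succeed at $z$-integrals without really trying,'' hep-th/9905049.
\bibitem{MP} M.~Mangano and S.~Parke, ``Multiparton amplitudes in gauge theories,'' Phys.\ Rept.\ 200 (1991) 301.
\bibitem{KDR} R.~Kauffman, S.~Desai and D.~Risal, ``Production of a Higgs boson plus two jets in hadronic collisions,'' hep-ph/9610541. The four-gluon amplitudes were first computed in S.~Dawson and R.~Kauffman, Phys.\ Rev.\ Lett.\ 68 (1992) 2273.
\bibitem{DGK} L.~Dixon, E.~W.~N.~Glover and V.~Khoze, ``MHV rules for Higgs plus multi-gluon amplitudes,'' hep-th/0411092.
\bibitem{Sym} K.~Symanzik, ``On calculations in conformal invariant field theories,'' Lett.\ Nuovo Cim.\ 3 (1972) 734.
\bibitem{Mack} G.~Mack, ``D-independent representation of conformal field theories in D dimensions via transformation to auxiliary dual resonance models. Scalar amplitudes,'' arXiv:0907.2407.
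\bibitem{Pen} J.~Penedones, ``Writing CFT correlation functions as AdS scattering amplitudes,'' arXiv:1011.1485.
\bibitem{PSV} M.~Paulos, M.~Spradlin and A.~Volovich, ``Mellin amplitudes for dual conformal integrals,'' arXiv:1203.6362.
\bibitem{rules} A.~L.~Fitzpatrick, J.~Kaplan, J.~Penedones, S.~Raju and B.~van Rees, arXiv:1107.1499; M.~Paulos, arXiv:1107.1504; D.~Nandan, A.~Volovich and C.~Wen, arXiv:1112.0305.
\bibitem{Hepp} K.~Hepp, ``Proof of the Bogoliubov-Parasiuk theorem on renormalization,'' Commun.\ Math.\ Phys.\ 2 (1966) 301.
\bibitem{CS} G.~Chalmers and W.~Siegel, ``The self-dual sector of QCD amplitudes,'' hep-th/9606061.
\bibitem{PRS} M.~Pate, A.-M.~Raclariu and A.~Strominger, ``Conformally soft theorem in gauge theory,'' arXiv:1904.10831.
\bibitem{OPE} W.~Fan, A.~Fotopoulos and T.~Taylor, arXiv:1903.01676; M.~Pate, A.-M.~Raclariu, A.~Strominger and E.~Y.~Yuan, arXiv:1910.07424.
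\end{thebibliography}

\end{document}
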